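# Geometric Multiple Knapsack of $d$-dimensional Fat Objects without Resource Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multiple knapsack problem for $d$-dimensional convex fat objects. For a constant number of shapes, Chagas, Dell'Arriva and Miyazawa gave efficient approximation schemes that enlarge the knapsacks. Without enlargement, they obtained a PTAS for hyperspheres and a constant number of knapsacks. We give an EPTAS without resource augmentation for any constant number of convex fat shapes of constant algebraic complexity, with or without rotations. The number of knapsacks is part of the input, and their sizes may differ. We also show that the bound on the number of shapes cannot be dropped. Under translations, the problem is then APX-hard in every dimension $d\ge2$, even for one knapsack and items arbitrarily close to hypercubes.

## 1 Introduction

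In a geometric knapsack problem, we select a most profitable set of objects and place them without overlap in given containers. Many approximation schemes for such problems use *resource augmentation*: they compete with the optimum while using slightly larger containers. The extra space is hard to dispense with. A few valuable objects may fill almost all of a knapsack, while much of the profit comes from small objects that barely fit in the gaps between them.

Schemes without augmentation are known for particular objects. For hypercubes in one knapsack, Jansen et al. [14] gave a PTAS and Buchem et al. [4] gave an EPTAS, extending the EPTAS for squares of Heydrich and Wiese [11]. For hyperspheres, there is a PTAS of Chagas et al. [5] for a constant number of knapsacks, and one of Acharya et al. [1] for a single knapsack. The latter work also handles fat polygons with boundedly many edges of comparable lengths and all angles at least $\pi/2+\Omega(1)$, as well as fat convex objects that are all small. The results for spheres and polygons use the fact that large items must leave some of the knapsack empty. This fails for shapes that can tile it, such as right triangles.

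For general convex fat objects, the schemes in [1, 5] need augmentation. Acharya et al. ask which types of objects admit a PTAS.

### 1.1 Our contribution

A *shape* is a convex body in $\mathbb R^d$. It is *$\psi$-fat* if its circumradius is at most $\psi$ times its inradius. It has *complexity* $\varphi$ if it is given by a Boolean combination of at most $\varphi$ polynomial inequalities of degree at most $\varphi$, with rational coefficients. An *item* is a shape scaled by a positive rational number, called its *size*.

**Problem 1 (Multiple Knapsack Problem, MKP).** The input is a list of items with profits and a list of $m$ axis-parallel boxes with rational side lengths, the knapsacks. The goal is to place a set of items of maximum total profit inside the knapsacks, with pairwise disjoint interiors. In one version only translations are allowed. In the other, items may also be rotated arbitrarily.

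**Theorem 2.** *Both versions of the MKP admit an EPTAS for $d$-dimensional items having at most $\tau$ shapes, all $\psi$-fat and of complexity $\varphi$. On an input of length $L$, the algorithm takes time $f\cdot L^{O(d)}$, where $f=f(1/\varepsilon,d,\psi,\tau,\varphi)$ is computable. It returns a packing in the original knapsacks with profit at least $(1-\varepsilon)\mathrm{OPT}$.*

*The placements are given exactly, by real algebraic numbers of degree at most $f$. For rational polytopes under translations, they are rational.*

This is the class of objects to which the algebraic method of [5] applies with augmentation. Even for circles, Theorem 2 turns the PTAS of [5] into an EPTAS and removes the bound on $m$. To our knowledge, no PTAS was known for equilateral triangles or regular tetrahedra, even with $m=1$.

It is natural to ask for the same result with arbitrarily many shapes, since this is possible under augmentation [1]. The answer is negative.

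**Theorem 3.** *There is a constant $\delta>0$ such that, for every $d\ge2$ and $\rho>0$, approximating the translational MKP within a factor $1-\delta$ is NP-hard. This holds even if there is a single knapsack, a hypercube, and each item is a convex polytope with $2d$ facets lying between two axis-parallel hypercubes of side ratio at most $1+\rho$.*

In particular, the angle condition of [1] cannot be relaxed to allow angles slightly below $\pi/2$.

### 1.2 Our technique

We round the instance to polylogarithmically many item types, guess a constant number of *pinned* objects, and divide the other items into levels by size. Two difficulties remain.

The first is to use the gaps between the pinned objects. We give each level its own grid and solve the packing problem in each cell exactly, including cells that are only partly available. A level accounts for all larger items by reserving a number of completely free cells. This gives a linear program whose rounding error is a constant number of items per type.

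The second is to position the pinned objects. Their coordinates cannot be rounded, because an arbitrarily small movement may close a valuable gap. Instead, we slide a small window over the free space and record which sets of items fit in it. We show that it suffices to preserve, approximately, the volume of the window positions giving each answer. These volumes are approximately determined by the signs of polylogarithmically many polynomials in the positions of the pinned objects. We try one placement for each sign vector.

### 1.3 Other related work

The partition into levels and the algebraic feasibility tests come from Miyazawa et al. [17]. Our linear program builds on the level-by-level configuration model of [5]. The rounding into types adapts linear grouping [10] within profit classes, as in Chekuri and Khanna [6]. We also use grid shifting [12] and the rounding argument of Beck and Fiala [3]. Lemma 6 eliminates variables in the manner of cylindrical algebraic decomposition [8]. Approximating volumes by first-order formulas was studied by Koiran [15].

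The one-dimensional MKP has an EPTAS due to Jansen [13]. Merino and Wiese [16] study the knapsack problem for convex polygons that need not be fat. Recently, Dell'Arriva et al. [9] gave an asymptotic PTAS without augmentation for translational *bin packing* of a broad class of polygons, including non-convex ones. Their method puts exceptional items in additional bins, which are unavailable in the MKP. Chlebík and Chlebíková [7] ruled out an asymptotic PTAS for rectangle bin packing and a PTAS for the three-dimensional knapsack problem with general boxes. Like theirs, our reduction starts from three-dimensional matching.

### 1.4 Organization of the text

Section 2 collects notation and algebraic tools. Sections 3 and 4 prove Theorems 2 and 3, respectively, and Section 5 concludes. Three auxiliary lemmas are proved in the appendix.

## 2 Preliminaries

Let $n\ge4$ bound the total number of items and knapsacks. We assume that every item fits in some knapsack, that $r=1/\varepsilon$ is an integer, and that $\varepsilon$ is small in terms of $d$ and $\psi$. The notation $O(\varepsilon)$ hides factors depending only on $d$ and $\psi$.

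A quantity is *bounded* if it is at most a computable function of $r,d,\psi,\tau,\varphi$. It is *polylogarithmic* if it is at most $(\log_2 n)^c$ with $c$ bounded. Such a quantity is at most a bounded multiple of $n$.

After translating and scaling the shapes by rational amounts and replacing $\psi$ by $\lceil4\psi\rceil$, we may assume that every shape $S$ satisfies
$$\mathrm{Ball}(0,1/\psi)\subseteq S\subseteq\mathrm{Ball}(0,1).$$
The image of the origin in a placed item is its *center*. A placed item contains every smaller item with the same shape, center and orientation.

A first-order formula over the reals is *bounded* if its numbers of variables and atoms and its degrees are bounded. We use the following facts [2, Chapters 7, 13 and 14]. Here $b$ is the bit size of the coefficients and $c$ denotes a bounded quantity.

* **(A1)** A bounded formula can be converted into an equivalent quantifier-free bounded formula in time $c\,b^{O(1)}$. The set it defines has a bounded number of connected components, even if the coefficients are arbitrary reals.
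* **(A2)** Given $s$ polynomials of bounded degree in a bounded number of variables, there are at most $(s+1)^c$ realizable sign vectors. They can be listed, each with a point realizing it, in time $(s+1)^c b^{O(1)}$. Each point is expressed in terms of one real algebraic number of bounded degree.

A point returned by (A2) is defined by a bounded formula, so it can be a parameter in a further call. The statement that a bounded list of items fits in a region given by a bounded formula is again a bounded formula, with or without rotations. Thus we can decide it and compute an exact packing.

## 3 The Multiple Knapsack Problem

### 3.1 Item Types and Levels

We guess $P$ with $\mathrm{OPT}\le P\le2\,\mathrm{OPT}$ among the values $2^ip_{\max}$, $0\le i\le\lceil\log_2 n\rceil$, where $p_{\max}$ is the largest profit. A *type* $t$ is a group of $n_t$ items with the same shape, size and profit $p_t$.

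**Lemma 4.** *By discarding items, decreasing profits and increasing sizes, we can compute an instance with optimum at least $\mathrm{OPT}-3\varepsilon P$ and polylogarithmically many types. Every profit equals $P(1+\varepsilon)^{-k}$ for an integer $k\ge0$, and at most $\tau(k+1)$ types have exponent $k$.*

We work with this instance from now on. Put $\kappa=(\psi d\,r^{3r})^d$, and let $k_0$ be the least nonnegative integer with
$$\tau\sum_{k\ge k_0}(k+1)(1+\varepsilon)^{-k}\le\varepsilon/\kappa.$$
A type is *heavy* if its exponent is below $k_0$, and *light* otherwise. Then
$$\sum_{t\text{ light}}p_t\le\varepsilon P/\kappa,\tag{1}$$
and every packing has at most $(1+\varepsilon)^{k_0}$ heavy items.

Fix an optimal packing. We guess the type of its largest light item, discard all larger light types, and scale the instance so that this item has size $1$. We give up its profit, which is at most $\varepsilon P$, and keep the space it occupies as a *host*. All light items of size at most $1/(\psi n)$ fit along a diameter of the inner ball of the host, and we put them there. We also try the guess that the packing has no light items. In that case there is no host and all light types are discarded.

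The host and the packed heavy items are the *pinned objects*. Their number is at most the bounded quantity $K=1+\lceil(1+\varepsilon)^{k_0}\rceil$.

For $i\ge0$, let $G_i$ consist of the remaining light types with size in $(\varepsilon^{3i+3},\varepsilon^{3i}]$. For some residue modulo $r$, the groups $G_i$ with that residue contribute at most $\varepsilon P$ to the fixed packing. We guess the residue and discard these groups. The surviving types are called *free*.

The surviving groups form runs of at most $r-1$ consecutive indices. The runs that contain a type are the *levels*, numbered from the largest items to the smallest. If level $j$ starts with $G_i$, put
$$u_j=\varepsilon^{3i},\qquad w_j=ru_j,\qquad W_j=r^2u_j.$$
Sizes in level $j$ lie in $(\varepsilon^{3r-3}u_j,u_j]$, sizes in earlier levels exceed $rW_j$, and $u_j>1/(\psi n)$. We write $t\prec j$ if type $t$ belongs to a level earlier than $j$.

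A *configuration* of level $j$ is a multiset $C$ of types of that level that fits in a hypercube of side $W_j$. It need not respect the supplies $n_t$. We write $C_t$ for the multiplicity of $t$. Each item of level $j$ contains a hypercube of side $\varepsilon^{3r-3}u_j/(\psi d)$, so a configuration has at most $\kappa$ items. Hence there are polylogarithmically many configurations.

### 3.2 Structure of the Free Space

The knapsacks may be exponentially larger than the free items, so we first confine those items to small regions.

A *layout* specifies a packing of at most $K$ objects, consisting of heavy items and the host, if there is one. For each knapsack with a pinned object, it also specifies at most $A$ pairwise disjoint axis-parallel boxes with sides at most $\Lambda=12Ar^2n$. The bounded number $A$ is supplied by Lemma 5. A knapsack $\prod_i[0,l_i]$ without pinned objects is *plain*, and receives the single box $\prod_i[0,\min(l_i,2n)]$.

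A *room* is the intersection of one of these boxes with its knapsack, minus the interiors of the pinned objects. In each room, we measure coordinates from the lowest corner of its box. Every room is then a subset of $[0,\Lambda]^d$.

**Lemma 5.** *For a suitable bounded $A$, there is a layout $\mathcal L^*$ with the pinned objects of the fixed packing, such that all free items of that packing can be packed in the rooms of $\mathcal L^*$.*

Let $y_t^*$ be the number of these items of type $t$.

### 3.3 Enumeration of the Layouts

Given a layout, let $\Omega$ be the disjoint union of one copy of $[-\Lambda,\Lambda]^d$ for each room, with Lebesgue measure. Fix a level $j$ and a position $z\in\Omega$ belonging to a room $R$. The *window* of $z$ is $z+[0,w_j]^d$. We call $z$ *deep* if $z+[-W_j,W_j]^d\subseteq R$. The *kind* of $z$ records which configurations fit in the intersection of its window with $R$, and whether $z$ is deep.

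We want a layout in which the kinds have about the same volumes as in $\mathcal L^*$. For a set $\mathcal P$ of polynomials, a *$\mathcal P$-function* is a function with values in $[0,1]$ that depends only on the sign vector of $\mathcal P$.

**Lemma 6.** *Let $\mathcal P$ be a set of $s\ge1$ polynomials of bounded degree in $(\theta,z)\in\mathbb R^k\times\mathbb R^d$, with $k$ bounded, and let $0<\zeta<1$ be rational. We can compute a set $\mathcal Q$ of at most $(s+\log_2(2/\zeta))^c$ polynomials of bounded degree in $\theta$, with $c$ bounded, that has the following property. If $\mathcal Q$ has the same signs at $\theta$ and $\theta'$, then every $\mathcal P$-function $g$ satisfies*
$$\int_{[0,1]^d}g(\theta,z)\,dz\le(1+\varepsilon)^d\int_{[0,1]^d}g(\theta',z)\,dz+\zeta.$$
*The running time is the bound on $|\mathcal Q|$ times a fixed polynomial in the bit size.*

*Proof.* We eliminate $z_d$, writing $v=(\theta,z_1,\dots,z_{d-1})$. Add $z_d$ and $z_d-1$ to $\mathcal P$. For fixed $v$, the roots of those polynomials $p(v,\cdot)$ that are not identically zero cut $[0,1]$ into at most $I$ intervals, where $I$ is a bounded multiple of $s$. Put $\zeta'=2^{-d}\zeta$. Let $T$ consist of $0$ and the powers $1,(1+\varepsilon)^{-1},\dots$, down to the first one below $\zeta'/I$.

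Consider the following statements about $v$, for all $p,p'\in\mathcal P$, all indices $i,i'$ up to the degree bound, and all $\lambda\in T$:

* $p(v,\cdot)$ is not identically zero and has at least $i$ distinct real roots;
* the $i'$-th root of $p'(v,\cdot)$ exceeds the $i$-th root of $p(v,\cdot)$ by at least $\lambda$;
* $p'(v,\cdot)$ is positive (respectively, negative) immediately to the right of the $i$-th root of $p(v,\cdot)$.

A statement about a nonexistent root is false. Each statement is a bounded formula. Apply (A1) to each separately, and let $\mathcal P'$ collect the resulting polynomials. Its size is at most a bounded multiple of $s^2|T|$.

The signs of $\mathcal P'$ at $v$ determine the order of the roots, the signs of $\mathcal P$ on each interval, and the length of each interval rounded down to $T$. Define $g'(v)$ by summing, over the intervals, the value of $g$ times the rounded length. Then $g'$ is a $\mathcal P'$-function, and
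$$g'(v)\le\int_0^1g(v,z_d)\,dz_d\le(1+\varepsilon)g'(v)+\zeta'.$$
The set $\mathcal P'$ does not depend on $g$. After $d$ such steps we obtain $\mathcal Q$ and a $\mathcal Q$-function $\hat g$ with
$$\hat g(\theta)\le\int_{[0,1]^d} g(\theta,z)\,dz\le(1+\varepsilon)^d\hat g(\theta)+\zeta.$$
Since $\hat g(\theta)=\hat g(\theta')$, the lemma follows. ∎

The *pattern* of a knapsack in a layout consists of the types of its pinned objects, with the host marked, and the number of its boxes. There are polylogarithmically many patterns. Given the pattern, the knapsack is described by a vector $\theta$ of bounded dimension. This vector lists the side lengths of the knapsack, the placements of its pinned objects and the corners of its boxes.

For each room, level and configuration, the statements defining the kind of $z$ are bounded formulas in $(\theta,z)$. By (A1), all kinds are therefore determined by the signs of polylogarithmically many polynomials. We apply Lemma 6 to these polynomials, after rescaling $[-\Lambda,\Lambda]^d$ to the unit cube, with
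$$\zeta=\frac{(\psi n)^{-d}}{An(2\Lambda)^d}.$$
This gives a polylogarithmic set $\mathcal Q$ for each pattern.

The *signature* of a knapsack is its pattern together with the sign vector of $\mathcal Q$ at $\theta$. Two layouts are *similar* if they have the same multiset of signatures. In particular, they pin the same types.

Suppose that $\mathcal L$ is similar to $\mathcal L^*$, and let $\Omega$ and $\Omega^*$ be their position spaces. Summing Lemma 6 over the at most $An$ rooms gives
$$\int_{\Omega^*}g(\mathrm{kind}(z))\,dz\le(1+\varepsilon)^d\int_\Omega g(\mathrm{kind}(z))\,dz+w_j^d\tag{2}$$
for every level $j$ and every function $g$ from its kinds to $[0,1]$.

**Lemma 7.** *In time $f\cdot L^{O(1)}$, with $f$ bounded, we can compute polylogarithmically many layouts such that every layout is similar to one of them.*

*Proof.* By (A2), there are polylogarithmically many signatures. For a fixed pattern, the validity of $\theta$ is a bounded formula, which we make quantifier-free. For each knapsack and pattern, substitute the side lengths of the knapsack and apply (A2) to $\mathcal Q$ together with the polynomials of this formula. We obtain every signature that the knapsack can attain, each with a witness. We also record its *plain signature*, the one it has when left plain.

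Enumerate all lists of at most $K$ pairs $(a_i,a_i')$, where $a_i$ is a plain signature and $a_i'$ is a signature with pinned objects. By bipartite matching, look for distinct knapsacks such that the $i$-th has plain signature $a_i$ and can attain $a_i'$. Use the witnesses in these knapsacks and leave the others plain. Keep the result if its collection of pinned objects is allowed in a layout.

Any layout yields such a list through its non-plain knapsacks, and for that list a matching exists. Whichever matching we find, the unmatched knapsacks have the required multiset of plain signatures. ∎

### 3.4 Packing of the Free Items

Fix a layout and a shift $\iota\in\{0,\dots,r-1\}$. In each room $R$, the *cells* of level $j$ are the hypercubes
$$\iota w_j\mathbf 1+W_j(a+[0,1]^d),\qquad a\in\mathbb Z^d,$$
that meet $[0,\Lambda]^d$. A cell is *full* if it is contained in $R$, and *partial* otherwise. The total number of cells is at most a bounded multiple of $n^{O(d)}$. Let $N_j$ be the number of full cells of level $j$ over all rooms.

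Put $\gamma=\psi d\varepsilon$. Let $X$ be an item of type $t\prec j$, centered at the origin in any orientation. Its size exceeds $rW_j$, so $[-W_j,W_j]^d\subseteq\gamma X$. By convexity,
$$X+[-W_j,W_j]^d\subseteq(1+\gamma)X,\qquad(1-\gamma)X+[-W_j,W_j]^d\subseteq X.\tag{3}$$
We compute a rational $v_t$ with $\mathrm{vol}(X)\le v_t\le(1+\gamma)^d\mathrm{vol}(X)$ by counting the cubes of an $\varepsilon$-grid that meet the shape of $X$. By (3), any placement of $X$ meets at most
$$b_{tj}=\left\lfloor(1+\gamma)^dv_t/W_j^d\right\rfloor$$
cells of level $j$.

Our linear program $\mathcal F$ has the following nonnegative variables:

* $y_t$, the number of packed items of free type $t$;
* $x_Q^C$, for each partial cell $Q$ and each configuration $C$ of its level that fits in the intersection of $Q$ with its room;
* $x_j^C$, the number of full cells of level $j$ using configuration $C$.

$$
\begin{aligned}
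(\mathcal F)\quad\max\ &\sum_tp_ty_t\\
\text{s.t.}\ &\sum_Cx_Q^C\le1&&\text{for each partial cell }Q,\\
&\sum_Cx_j^C+\sum_{t\prec j}b_{tj}y_t\le N_j&&\text{for each level }j,\\
&y_t\le\sum_{Q,C}C_tx_Q^C+\sum_{j,C}C_tx_j^C&&\text{for each free type }t,\\
&y_t\le n_t&&\text{for each free type }t.
\end{aligned}
$$

We call the right-hand side of the third constraint the number of *slots* for $t$.

**Lemma 8.** *If $\mathcal L$ is similar to $\mathcal L^*$, then for some shift the program $\mathcal F$ for $\mathcal L$ has value at least $\sum_tp_ty_t^*-O(\varepsilon)P$.*

*Proof.* Fix the packing from Lemma 5 and a level $j$. Write $w=w_j$ and $W=W_j$.

*Labels.* Label $z\in\Omega^*$ *reserved* if $z+[-W,W]^d$ lies inside a free item of an earlier level. Such a position is deep, and its window contains no item of level $j$. Label every other position by the configuration of level-$j$ items contained in its window.

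An item of level $j$ lies in a hypercube of side $2\varepsilon w$. It is therefore counted at positions of total volume at least $(1-2\varepsilon)^dw^d$. By (3), each earlier item $X$ contributes reserved positions of volume at least $(1-\gamma)^d\mathrm{vol}(X)$, and these contributions are disjoint.

Give each $z\in\Omega$ a random label, distributed as the label of a uniformly random position of the same kind in $\Omega^*$. Use the empty configuration if that kind has measure zero in $\Omega^*$, and also for positions outside $\Omega$. A configuration label fits in the part of its window inside the room, and only deep positions are reserved. Let $h_t(z)$ be the expected number of items of type $t$ in the label, counting "reserved" as empty.

Apply (2) to $h_t/\kappa$, for each $t$ of level $j$, and to the probability of being reserved. For a suitable $\alpha=1-O(\varepsilon)$ in $(0,1)$, we obtain
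$$w^{-d}\int_\Omega h_t\ge\alpha y_t^*-\kappa,\qquad W^{-d}\int_\Omega\Pr[\text{reserved}]\ge\alpha\sum_{t\prec j}b_{tj}y_t^*.\tag{4}$$
The second inequality is trivial if there are no earlier items. Otherwise, the additive error in (2) is absorbed because $w^d\le\gamma^d\mathrm{vol}(X)$ for any earlier item $X$.

*Partial cells.* Fix a shift $\iota$. For a partial cell $Q$, choose $o\in[0,w)^d$ uniformly. Take the positions of $o+w\mathbb Z^d$ whose windows lie in $Q$, and add up their labels. The windows have disjoint interiors, so the sum is a configuration allowed for $Q$. Let $x_Q^C$ be the probability that it equals $C$. These variables provide $w^{-d}\int h_t$ slots for $t$, where the integral is over the positions whose windows lie in $Q$.

*Full cells.* Let $U\subseteq\Omega$ be the union of the full cells. It has volume $N_jW^d$ and contains every deep position. If $C$ fits in a window, then $r^d$ copies of $C$ fit in a full cell. For each such $C$, set
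$$x_j^{r^dC}=W^{-d}\int_U\Pr[\text{the label of }z\text{ is }C]\,dz,$$
and set the other full-cell variables to zero. This provides $w^{-d}\int_Uh_t$ slots for $t$. By (4),
$$\sum_Cx_j^C\le N_j-\alpha\sum_{t\prec j}b_{tj}y_t^*.$$
Do this for all levels, and let $y_t$ be the minimum of $\alpha y_t^*$ and the number of slots for $t$. The solution is feasible.

*The shift.* Let $\chi_t(\iota)$ be the fraction of $\int_\Omega h_t$ coming from positions whose windows lie in a single cell, taking $\chi_t(\iota)=1$ if the integral vanishes. By (4) and the slot counts above,
$$y_t\ge\chi_t(\iota)\,\alpha y_t^*-\kappa.$$
An open interval of length $w$ contains at most one multiple of $w$. Hence a window is cut by the grid for at most $d$ of the $r$ shifts, and the average of $\chi_t$ is at least $1-d\varepsilon$. Averaging the objective over $\iota$ and using (1) proves the lemma. ∎

To round the solution, we use the following form of the Beck–Fiala argument.

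**Lemma 9.** *Let nonnegative rationals $x_e$ be partitioned into pools, each with an integer sum. Suppose each $e$ has a nonnegative integer vector $C^e$ whose entries sum to at most $\kappa$. In polynomial time, we can find nonnegative integers $\bar x_e$ with the same pool sums such that $\sum_eC_t^e\bar x_e\ge\sum_eC_t^ex_e-2\kappa$ for every $t$.*

**Lemma 10.** *From a feasible rational solution of $\mathcal F$, we can compute a packing of free items in the rooms with profit at least $\sum_tp_ty_t-3\varepsilon P$.*

*Proof.* Put $B_j=\sum_{t\prec j}b_{tj}\lfloor y_t\rfloor$. The variables of each partial cell form a pool, and so do the full-cell variables of each level. By adding weight to empty configurations, make their sums $1$ and $N_j-B_j$, respectively. Lemma 9 then gives one configuration for each partial cell, and $N_j-B_j$ configurations for the full cells of level $j$.

Delete surplus items so that at most $\lfloor y_t\rfloor$ items of each type $t$ remain. At least $y_t-2\kappa-1$ remain, which gives the claimed profit by (1).

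We place the levels in order. When we reach level $j$, suppose that the items already placed meet $a$ full cells and $a'$ partial cells of that level. Then $a+a'\le B_j$. Each untouched partial cell receives its own configuration. The number of configurations still to be placed is
$$N_j-B_j+a'\le N_j-a.$$
Every configuration fits in a full cell, so each of them can receive a separate untouched full cell. The placements within a cell are computed by (A1) and (A2). ∎

### 3.5 EPTAS for the MKP

*Proof of Theorem 2.* We try every choice of $P$, host type and residue from Section 3.1, every layout from Lemma 7, and every shift. For each choice we solve $\mathcal F$, apply Lemma 10, and add the pinned heavy items and the items inside the host. We restore the original sizes and profits and return the best packing.

Every resulting packing is feasible in the original knapsacks. For the correct guesses, the rounding into types, the host and the discarded groups cost at most $5\varepsilon P$ in total. One listed layout is similar to $\mathcal L^*$, and hence has the same heavy profit. For this layout, Lemmas 8 and 10 recover the profit of the free items up to $O(\varepsilon)P$. Since $P\le2\,\mathrm{OPT}$, rescaling $\varepsilon$ gives the stated ratio.

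There are polylogarithmically many choices and configurations, and at most a bounded multiple of $n^{O(d)}$ cells. The running time is therefore $f\cdot L^{O(d)}$. Each placement arises from at most two successive calls to (A2), one for its knapsack and one for its cell. Its algebraic degree is thus bounded.

Finally, suppose that the items are rational polytopes under translations. Items $X$ and $X'$ with centers $c$ and $c'$ have disjoint interiors exactly when $c-c'\notin\operatorname{int}(X'-X)$. For each pair sharing a knapsack, choose a facet of $X'-X$ that certifies this in our packing. These inequalities and the containment constraints form a feasible rational linear system. Solving it gives rational centers. ∎

## 4 Hardness for Arbitrarily Many Shapes

An instance of 3-bounded three-dimensional matching has disjoint sets $V_1,V_2,V_3$ of size $q$ and a set of triples from $V_1\times V_2\times V_3$, with each element in at most three triples. Petrank [18] (see also [6]) showed that, for some $\gamma_0>0$, it is NP-hard to distinguish instances with a perfect matching from those whose matchings all have size at most $(1-\gamma_0)q$.

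In our reduction, a large item leaves two corridors of width $3$. The other items are almost unit squares, and the slopes of their sides determine which of them can be stacked across a corridor. One corridor stores the unused triples, and the other checks that each element is covered.

### 4.1 The Construction

Let $\delta>0$ be a small absolute constant, fixed at the end. By taking disjoint copies, assume $q\ge\max(1/\delta,1/\rho)$. Duplicate triples until there are exactly $4q$, treating the duplicates as distinct. Put
$$N=3q,\qquad\ell=N+4,\qquad M=\ell^{d-2},\qquad\bar q=Mq,\qquad\mu=\frac1{1000N},\qquad\eta=4\mu.$$
Take $M$ disjoint copies of the instance. Their $3\bar q$ elements and $4\bar q$ triples are the *labels*. The $k$-th label, $k\ge1$, has *scale* $\mu\cdot1000^{-k}$. For a scale $\sigma$, define
$$g_0^\sigma=g_3^\sigma=0,\qquad g_1^\sigma(u)=\mu+\sigma(u-0.1),\qquad g_2^\sigma(u)=3\mu+2\sigma(u-0.1).$$

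A *piece* has a role $i\in\{1,2,3\}$, an $x$-label of scale $\sigma$, and a $y$-label of scale $\sigma'$. It is the convex quadrilateral
$$\{(x,y):\ g_{i-1}^\sigma(x)\le y\le1+g_i^\sigma(x),\ \ g_{i-1}^{\sigma'}(y)\le x\le1+g_i^{\sigma'}(y)\}.$$
It lies in $[-\eta,1+\eta]^2$ and contains its *core* $(\eta,1-\eta)^2$. We create the following pieces.

* For each triple $e=(e_1,e_2,e_3)$ and role $i$, one piece with $x$-label $e$ and $y$-label $e_i$.
* For each element $v$ in a copy of $V_i$, two *private* pieces, having the two roles other than $i$. Both of their labels are $v$.

There are $6\bar q$ pieces of each role. The product of a piece with $[0,1]^{d-2}$ is an item of profit $1$. We add the *big item* $[0,N+1]^2\times[0,\ell]^{d-2}$, with profit $18\bar q$. The knapsack is $[0,\ell]^d$. The construction takes polynomial time, the items are as described in Theorem 3, and their total profit is $36\bar q$.

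### 4.2 Analysis of the Reduction

**Lemma 11.** *If there is a perfect matching, all items can be packed.*

*Proof.* Take three pieces with distinct roles and a common $x$-label, and translate the one of role $i$ by $(0,i-1)$. This packs them in $[-\eta,1+\eta]\times[0,3]$. The symmetric statement holds for a common $y$-label.

Place the big item above $[0,N+1]\times[3,\ell]$, and divide the last $d-2$ dimensions into $M$ unit cubes. Each cube provides a horizontal and a vertical corridor of length $N+1$ and width $3$, which we use for one copy of the instance.

The $N$ triples outside the matching give $N$ stacks for the horizontal corridor. Each of the $N$ elements gives a stack for the vertical corridor, formed by its private pieces and the corresponding piece of its matching triple. The stacks fit because $N(1+2\eta)\le N+1$. ∎

**Lemma 12.** *If some packing has profit at least $(1-\delta)36\bar q$, then the union of the $M$ copies has a matching of size $(1-O(\delta))\bar q$. The implied constant is absolute.*

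*Proof.* The packing contains the big item and omits at most $36\delta\bar q$ pieces. Group the small items by the integer parts of their lowest coordinates in the last $d-2$ dimensions. There are $M$ possible groups, and any two items of a group overlap in all those dimensions. Each group thus gives a planar packing of pieces in $[0,\ell]^2$, together with the projection $B$ of the big item.

*Most lines meet one piece of each role.* A *scan line* is a vertical or horizontal line through the interior of $B$ in one of the $M$ planar packings. Parametrized by their constant coordinate, the scan lines have total measure $2M(N+1)=6\bar q+O(\delta\bar q)$.

A piece is *on* a scan line if the line meets its core. No piece is on both a vertical and a horizontal scan line, since their intersection would lie in both its core and $B$. Consider a piece of role $i$ on a scan line. The *offset* $u\in(\eta,1-\eta)$ of the line is its constant coordinate measured from the origin of the piece. The chord cut from the piece has length
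$$1+\beta_i\mu+a_i\sigma(u-0.1),\qquad\beta=(1,2,-3),\quad a=(1,1,-2).$$
Here $\sigma$ is the scale of the $x$-label for a vertical line, and of the $y$-label for a horizontal line.

The chords of the pieces on a scan line have total length at most $3$. So there are at most three such pieces. If there are three, their values $\beta_i$ have a nonpositive sum, as all scales are at most $\mu/1000$. This sum is zero exactly when the roles are distinct, and we then call the line *regular*.

Except for $O(1)$ pieces per planar packing, every packed piece is on scan lines at all offsets in $(\eta,1-\eta)$ in one direction. Indeed, the core of an exception meets one of the four corner rectangles determined by $B$, whose sides are at most $3$. Hence, for each role, the number of pieces of that role on a line integrates to $6\bar q-O(\delta\bar q)$.

It follows that the lines with fewer than three pieces have measure $O(\delta\bar q)$. It also follows that the sum of the values $\beta_i$ on a line has integral of absolute value $O(\delta\bar q)$. On an irregular line with three pieces, this sum is at most $-1$. Therefore the irregular lines have total measure $O(\delta\bar q)$.

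*Most pieces form stacks.* On a regular line, the scales and offsets, indexed by role, satisfy
$$\sigma_1(u_1-0.1)+\sigma_2(u_2-0.1)-2\sigma_3(u_3-0.1)\le0.\tag{5}$$
Call a piece of role $3$ *good* if it is on scan lines at all offsets in $(\eta,1-\eta)$, and the irregular ones among them have measure less than $1/200$. Each line has at most three pieces, so all but $O(\delta\bar q)$ pieces of role $3$ are good.

Let $X_3$ be good. Since $\eta<1/200$, it is on three regular lines with offsets in $(0,0.01)$, $(0.3,0.31)$ and $(0.5,0.51)$, respectively. Let $X_1,X_2$ be the other pieces on the first line. By (5),
$$\sigma_1(u_1-0.1)+\sigma_2(u_2-0.1)\le-0.18\,\sigma_3.\tag{6}$$
Roles $1$ and $2$ are symmetric in (5), so assume $\sigma_1\ge\sigma_2$. Then $u_1\le0.2$. Thus $X_1$ is also on the second and third lines, at offsets between $0.29$ and $0.71$.

Suppose that $\sigma_1>\sigma_3$, so that $\sigma_1\ge1000\sigma_3$. On both later lines, (5) forces the piece of role $2$ to have offset below $0.1$. But the piece of role $2$ on the second line is then also on the third line, at an offset between $0.19$ and $0.31$. This is a contradiction.

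Hence $\sigma_2\le\sigma_1\le\sigma_3$. Inequality (6) gives $\sigma_1+\sigma_2\ge1.8\sigma_3$, so the three scales are equal. It then gives $u_1+u_2\le0.02$. The three pieces therefore share their label in the relevant direction, and the offsets of $X_1$ and $X_2$ are within $0.02$ of that of $X_3$. We call them a *stack*.

Stacks of different good pieces are disjoint. Otherwise, the offsets of the two good pieces would differ by at most $0.04$, and both would be on the second regular line of either one. We have obtained at least $6\bar q-\Delta$ disjoint stacks, where $\Delta=O(\delta\bar q)$.

*The matching.* A stack with a common $x$-label consists of the three pieces of a triple, since an element is the $x$-label of only two pieces. A stack with a common $y$-label $v$ consists of the private pieces of $v$ and a piece of a triple containing $v$.

Let $b\le3\bar q$ be the number of stacks of the second form. Let $E'$ be the set of triples that do not give a stack of the first form. Then $E'$ covers the $b$ elements having a stack, and
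$$|E'|\le4\bar q-(6\bar q-\Delta-b)=b-2\bar q+\Delta.$$
Assign each of these $b$ elements to one triple of $E'$ containing it. The triples that receive three elements form a matching. Its size is at least
$$b-2|E'|\ge4\bar q-b-2\Delta\ge\bar q-2\Delta.\qquad∎$$

*Proof of Theorem 3.* Choose $\delta$ so that the $O(\delta)$ term in Lemma 12 is less than $\gamma_0$. If there is a perfect matching, the optimum is $36\bar q$ by Lemma 11. If every matching has size at most $(1-\gamma_0)q$, the optimum is less than $(1-\delta)36\bar q$ by Lemma 12. ∎

## 5 Final Remarks

The table compares our results with earlier ones.

| Items | Knapsacks | Previously | This work |
|---|---|---|---|
| Hyperspheres | constantly many | PTAS [1, 5] | EPTAS |
| Hyperspheres | any number | EPTAS with augmentation [5] | EPTAS |
| Constantly many convex fat shapes of constant complexity | any number | efficient scheme with augmentation [5] | EPTAS |
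| Arbitrary convex fat polygons, translations | one | scheme with augmentation [1] | APX-hard without augmentation |

Some questions remain. We describe packings of curved objects by algebraic numbers, and we do not decide whether rational centers always suffice for circles, as asked in [1, 17]. Our algorithm takes the items as an explicit list, so it does not cover the binary multiplicities that [5] handles under augmentation. Finally, the hardness proof concerns translations only, and it would be interesting to extend it to rotations.

## A Omitted Proofs

*Proof of Lemma 4.* Discard the items of profit below $\varepsilon P/n$, and round the other profits down to values $P(1+\varepsilon)^{-k}$. The exponents that occur are $O(r\log(rn))$. A *class* consists of the items with one shape and one exponent $k$. Rank its items by nondecreasing size.

Some optimal packing uses a prefix of each class, and this prefix has at most $(1+\varepsilon)^k$ items. We discard all later ranks. Divide the remaining ranks into consecutive blocks, where a block starting at rank $a$ has $1+\lfloor\varepsilon a\rfloor$ ranks, except that the last may be shorter. The starting ranks grow by a factor greater than $1+\varepsilon$, so there are at most $k+1$ blocks. Enlarge each item to the largest size in its block. The blocks are the types.

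Suppose the optimal packing uses $\nu$ items of a class. An enlarged item of rank $a\le\nu-\lfloor\varepsilon\nu\rfloor$ is no larger than the original item of rank $a+\lfloor\varepsilon\nu\rfloor$, and can take its place. The new optimum is therefore at least
$$\frac{1-\varepsilon}{1+\varepsilon}(\mathrm{OPT}-\varepsilon P)\ge\mathrm{OPT}-3\varepsilon P.\qquad∎$$

*Proof of Lemma 5.* In a plain knapsack, the projections of the free items onto any axis cover length at most $2n$. Closing the gaps in these projections, one axis at a time, moves the items into the prescribed box without creating overlaps.

Now consider a knapsack with pinned objects, and let $F$ be the knapsack minus their interiors. For each free type $t$ present in it, let $Y_t$ be the set of centers at which an item of type $t$ fits in $F$, in some allowed orientation. By (A1), $Y_t$ has at most $c$ components, for a bounded $c$. For a fixed shape, $Y_t$ grows as the size decreases. Call $t$ *mobile* if a component of $Y_t$ contains two points at distance at least $5n$.

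Fix a shape. If it has non-mobile types, let $t$ be the smallest. Then $Y_t$ contains the centers of all non-mobile items of that shape, and it is covered by $c$ balls of radius $5n$. If the shape has mobile types, let $t'$ be the largest. By connectedness, there is a point $o$ such that $Y_{t'}$ has points at every distance in $[0,5n]$ from $o$. Every mobile item of that shape fits in $F$ at each of these points.

Remove all mobile items and reinsert them one at a time. When inserting an item, consider the point $o$ of its shape. Each item already present, with center $z$, excludes the distances in $[\,\|z-o\|-2,\ \|z-o\|+2\,]$. These intervals have total length less than $5n$, so some distance in $[0,5n]$ remains. A point of $Y_{t'}$ at that distance is more than $2$ away from all present centers. As all sizes are at most $1$, we can place the item there.

Each free item now lies in one of at most $A=\tau(c+1)$ hypercubes of side $12n$. While two of these boxes intersect, replace them by their bounding box. In each direction, the sum of the side lengths does not increase. We end with at most $A$ disjoint boxes with sides at most $12An\le\Lambda$, and each item lies in one of them. ∎

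*Proof of Lemma 9.* Keep each variable between the floor and the ceiling of its original value, and freeze it once it is an integer. Suppose that $v>0$ variables are still fractional. Call $t$ *active* if the sum of $C_t^e$ over the fractional variables exceeds $2\kappa$. Since the entries of each $C^e$ sum to at most $\kappa$, fewer than $v/2$ indices are active. A pool with a fractional variable has at least two, so there are at most $v/2$ such pools.

Preserving the sums of these pools and the values $\sum_eC_t^ex_e$ for active $t$ imposes fewer than $v$ equations. Move to a vertex of the polytope given by these equations and the bounds on the variables. At least one more variable becomes an integer. The right-hand sides differ from the original values by integers, so the bit sizes remain polynomial. Repeat until all variables are integers.

The value $\sum_eC_t^ex_e$ is unchanged while $t$ is active. After $t$ becomes inactive, each remaining fractional variable changes by less than $1$ in total. Hence the value changes by at most $2\kappa$. ∎
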